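\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}


\title[Summable coefficients of rational functions]{Rational functions on the bidisk with summable Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q/p=\sum_{k,l\ge0}a_{kl}z_1^kz_2^l$ be a rational function whose denominator has no zeros in the bidisk but may vanish on the two-torus. We determine when $\sum|a_{kl}|<\infty$. This is the stability problem for two-dimensional recursive filters with boundary singularities, which goes back to Goodman's work of 1977. In terms of the branches of the zero set of $p$, we obtain:
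\begin{itemize}
\item local generators for the ideal of numerators $q$ that give absolutely summable coefficients, and its codimension;
\item a finite test, both necessary and sufficient, for $(a_{kl})$ to lie in $c_0$ or in $\ell^s$, for every $1\le s\le\infty$;
\item the fact that bounded rational functions on the bidisk have coefficients in $\ell^{4/3}$, this exponent being optimal.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The Taylor coefficients of a rational function of one variable either decay exponentially or do not tend to zero at all. On the bidisk
\[
\DD^2=\{(z_1,z_2)\in\CC^2\colon |z_1|<1,\ |z_2|<1\}
\]
there is no such dichotomy, because a numerator and a denominator without common factors can vanish at the same point of the torus $\TT^2=\{|z_1|=|z_2|=1\}$. In this paper we determine exactly which summability properties the coefficients have. The answer involves two features of the zero set of the denominator: how closely it approaches $\TT^2$, and how much it bends as it does so.

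\subsection{Rational functions and recursive filters}
Let $p,q\in\CC[z_1,z_2]$, where $p$ has no zeros in $\DD^2$, and put
\[
F(z_1,z_2)=\frac{q(z_1,z_2)}{p(z_1,z_2)}=\sum_{k,l\ge0}a_{kl}z_1^kz_2^l.
\]
We write $F\in\ell^s$ or $F\in c_0$ if the array $(a_{kl})$ belongs to that space. Convolution with this array is the \emph{recursive filter} with transfer function $F$. It takes bounded inputs to bounded outputs, and is called \emph{BIBO stable}, precisely when $F\in\ell^1$.

The filter is stable if $p$ has no zeros in the closed bidisk. Goodman \cite{Goo} discovered that this condition is not necessary and that the numerator matters: of the two functions
\[
\frac{(1-z_1)^8(1-z_2)^8}{2-z_1-z_2}\qquad\text{and}\qquad\frac{(1-z_1)(1-z_2)}{2-z_1-z_2},
\]
only the first is in $\ell^1$. He also examined membership in $\ell^2$ and $\ell^\infty$. His examples raised the problem of deciding stability in the presence of such boundary singularities, known in engineering as nonessential singularities of the second kind.

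A function in $\ell^1$ is continuous on $\overline{\DD^2}$, and Dautov \cite{Dau} proved the converse for a special class of denominators. The strongest general result known to us is due to Tsikh \cite{Tsi}: a H\"older condition of order $1/2$ on $\overline{\DD^2}$ implies $F\in\ell^1$, and no smaller order does. This is the best sufficient condition on the H\"older scale, but it is not a necessary one. A more recent approach, using amoebas, can be found in \cite{BMY}.

Properties that depend only on the size of $F$ are better understood. Knese \cite{Kn15} described the numerators for which $F\in\ell^2$. Those for which $F$ is bounded were identified by Bickel, Knese, Pascoe, and Sola \cite{BKPS} and Koll\'ar \cite{Kol}, and local integrability of powers of $|F|$ was characterized in \cite{Kn24}. As far as we know, no characterization of $F\in\ell^s$ for general denominators has been available for any $s\ne2$.

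\subsection{Branches of the denominator}\label{S:branches}
We always assume that
\begin{equation}\label{E:normal}
\begin{gathered}
\text{$p$ has no factor $z_1-a$ with $|a|=1$, and}\\
\text{$p$ and $q$ have only finitely many common zeros on $\TT^2$.}
\end{gathered}
\end{equation}
This is automatic when $p$ has finitely many zeros on $\TT^2$. In general it is achieved by passing to $F(z_1z_2,z_2)$, which merely relabels the non-zero coefficients, and cancelling common factors. By \eqref{E:normal} and Hurwitz's theorem, $p$ has no zeros in $\overline\DD\times\DD$.

Fix a zero $\zeta\in\TT^2$ of $p$ and set $f(x,y)=F(\zeta_1e^{ix},\zeta_2e^{iy})$. Let $\CC\{x,y\}$ be the ring of convergent power series. In the coordinates $(x,y)$, the theorems of Weierstrass and Puiseux give
\begin{equation}\label{E:factor}
f=\frac QP,\qquad P(x,y)=\prod_{j=1}^M\bigl(y-\la_j(x)\bigr).
\end{equation}
Here $P$ and $Q$ are obtained from $p$ and $q$ on dividing by the same unit of $\CC\{x,y\}$, and the \emph{branches} $\la_j$ are convergent fractional power series with $\la_j(0)=0$. The next fact is part of the local factorization theorem of \cite{BKPS}. We include a proof in our coordinates in Appendix A.

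\begin{lemma}\label{L:branch}
Either $\la_j$ is an ordinary power series with real coefficients, or
\[
\la_j(x)=\ga_j(x)+c_jx^{K_j}+\text{terms of higher order},
\]
where $K_j$ is a positive even integer, $\ga_j$ is a real polynomial of degree less than $K_j$, and $\Im c_j<0$.
\end{lemma}

In the first case we call $\la_j$ a \emph{real} branch, and we put $\ga_j=\la_j$ and $K_j=\infty$. Real branches occur exactly when $p$ has infinitely many zeros on $\TT^2$. Writing $\ord$ for the order of vanishing at $x=0$, we define
\begin{align*}
m_j&=\min\{K_j,\ \ord(\ga_j(x)-\ga_j'(0)x)\},\\
O_{ij}&=\min\{K_i,\ K_j,\ \ord(\ga_i-\ga_j)\}.
\end{align*}
Thus $m_j\ge2$ is the order of contact of $\la_j$ with its tangent line. A real branch is \emph{curved} if $m_j<\infty$, and \emph{simple} if it occurs only once in \eqref{E:factor}.

Write $i\sim j$ if $(\ga_i,K_i)=(\ga_j,K_j)$. Put $P_j=\prod_{i\sim j}(y-\la_i)$, and let $M_j$ be the number of factors in this product. Conjugate Puiseux series belong to the same class, so $P_j\in\CC\{x,y\}$.

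Finally, for finite $\ka\in[1,K_j]$, we define $\nu_j(\ka)$ by
\begin{equation}\label{E:nudef}
x^\ka(\partial_yf)\bigl(x,\ga_j(x)+tx^\ka\bigr)=x^{\nu_j(\ka)}\bigl(W(t)+o(1)\bigr),\qquad x\to0^+,
\end{equation}
where $\Im t>0$ and $W$ is a non-zero rational function. Lemma~\ref{L:exponents} gives a formula for this number. In the trivial case $\partial_yf\equiv0$ we put $\nu_j=\infty$.

\subsection{Statement of results}
If $F\in\ell^1$, then $q$ vanishes at every zero of $p$ on $\TT^2$, so there are finitely many such zeros by \eqref{E:normal}. The following theorem therefore settles the stability problem in two variables.

\begin{theorem}\label{T:bibo}
Suppose $p$ has no zeros in $\DD^2$ and finitely many on $\TT^2$. For each branch put $b_j=\lfloor(K_j-m_j)/2\rfloor+1$. The following are equivalent.
\begin{enumerate}
\item $q/p\in\ell^1$.
\item At each zero of $p$ on $\TT^2$, we have $\nu_j(K_j)\ge b_j$ for all $j$.
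\item At each zero of $p$ on $\TT^2$, the germ of $q$ belongs to the ideal
\[
J=(P)+\sum_{j=1}^Mx^{b_j}\,\frac P{P_j}\,\bigl(y-\ga_j(x),\,x^{K_j}\bigr)^{M_j}\subset\CC\{x,y\}.
\]
\end{enumerate}
The ideal of all such $q$ has codimension
\[
\sum_{\zeta\in\TT^2,\ p(\zeta)=0}\Bigl(\sum_{i\le j}O_{ij}+\sum_jb_j\Bigr)
\]
in $\CC[z_1,z_2]$.
\end{theorem}

We deduce this from a result for all exponents and all denominators. Given $s\in[1,\infty]$, put
\[
E_j(\ka)=\nu_j(\ka)+\Bigl(1-\frac1s\Bigr)(\ka+1)+\Bigl(\frac12-\frac1s\Bigr)(\ka-m_j)_+,
\]
and let $T_j=\{1,m_j,O_{1j},\dots,O_{Mj}\}\setminus\{\infty\}$. Our test is the condition
\begin{equation}\label{E:test}
E_j(\ka)>0\quad\text{for all zeros of $p$ on $\TT^2$, all $j$, and all $\ka\in T_j$.}
\end{equation}

\begin{theorem}\label{T:main}
Let $F=q/p$, where $p$ has no zeros in $\DD^2$ and \eqref{E:normal} holds.
\begin{enumerate}
\item If $1\le s\le4$, then $F\in\ell^s$ if and only if $p$ has no real branches and \eqref{E:test} holds.
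\item If $4<s<\infty$, then $F\in\ell^s$ if and only if all real branches are simple and curved and \eqref{E:test} holds. The same conditions with $s=\infty$ characterize $F\in c_0$.
\item We have $F\in\ell^\infty$ if and only if all real branches are simple and \eqref{E:test} holds for $s=\infty$ with $\ge$ in place of $>$.
\end{enumerate}
\end{theorem}

Only finitely many inequalities have to be checked, even when $p$ vanishes along curves in $\TT^2$; see Remark~\ref{R:finite}. We record two consequences. The first identifies the denominators for which Dautov's criterion is valid.

\begin{corollary}\label{C:cont}
Let $p$ be as in Theorem~\ref{T:bibo}. Every $q/p$ that extends continuously to $\overline{\DD^2}$ belongs to $\ell^1$ if and only if $K_j-m_j\le1$ for all branches.
\end{corollary}

\begin{corollary}\label{C:bounded}
Every bounded rational function on $\DD^2$ belongs to $\ell^{4/3}$. The statement is false for each exponent smaller than $4/3$.
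\end{corollary}

Our method is adapted from the work of Knese, Kosi\'nski, Ransford, and Sola on cyclic polynomials \cite{KKRS}. Those authors dilate in a single variable, split the polynomial into factors that are linear in that variable, and use estimates for the resulting algebraic branches to reduce matters to a model function. We apply the same steps to a derivative of $F$. The change of variables that finishes their argument is not available to us, since $\ell^s$ norms are sensitive to curvature. In its place we cut the dilated function into pieces that follow the branches. We borrow the numbers $O_{ij}$ and the substitution $y=\ga_j+tx^{K_j}$ from \cite{Kn24}.

\section{Preliminaries}
We first set up the dilations and the two local facts needed to estimate them, and then work out some examples. Implied constants may depend on $p$, $q$, $s$, and fixed cutoff functions, but not on the scales $d$, $\de$, $D$ that appear below. For $\de<1$ we read $\de^\infty$ as $0$. A function supported in a small neighborhood of the origin in $\RR^2$ is also regarded as a function on $\TT^2$.

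\subsection{Radial dilations}
For $d>0$, the function $F(z_1,e^{-d}z_2)$ is holomorphic near the closed bidisk. Hence
\begin{equation}\label{E:Gd}
G_d(x,y)=d\,\partial_y\bigl[F(e^{ix},e^{-d}e^{iy})\bigr]=i\sum_{k,l\ge0}ld\,e^{-ld}a_{kl}\,e^{i(kx+ly)}
\end{equation}
is smooth on the torus, and each row $(a_{kl})_{k\ge0}$ decays exponentially. Translations do not affect the moduli of Fourier coefficients. When working near a zero $\zeta$, we may therefore write $G_d(x,y)=d\,(\partial_yf)(x,y+id)$.

For real $x$ we evaluate the branches with $\arg x\in\{0,\pi\}$. Then $\Im\la_j(x)\le0$, because $p$ has no zeros on $\TT\times\DD$. By Lemma~\ref{L:branch}, all non-integer exponents in $\la_j$ exceed $2$, so $\la_j$ is of class $C^2$ near $0$.

\subsection{The exponents}
Fix $j$ and put $g_i=\la_i-\ga_j$. A non-real coefficient $c_i$ cannot be cancelled by $\ga_j$, and so
\begin{equation}\label{E:Oij}
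O_{ij}=\min\{K_j,\ord g_i\}.
\end{equation}
Write $\partial_yf=R/P^2$, and assume $R\not\equiv0$. Among the pairs $(a,b)$ for which $x^a\tau^b$ occurs in $R(x,\ga_j(x)+\tau)$, let $S$ be the set of those that are minimal in the coordinatewise order. This set is finite, and
\begin{equation}\label{E:R}
R(x,\ga_j(x)+\tau)=\sum_{(a,b)\in S}x^a\tau^br_{ab}(x,\tau)
\end{equation}
with $r_{ab}\in\CC\{x,\tau\}$ and $r_{ab}(0,0)\ne0$.

\begin{lemma}\label{L:exponents}
Relation \eqref{E:nudef} holds with
\begin{equation}\label{E:nu}
\nu_j(\ka)=\ka+\min_{(a,b)\in S}(a+b\ka)-2\sum_{i=1}^M\min\{\ka,O_{ij}\}.
\end{equation}
It holds locally uniformly in $t\in\CC$ away from the finite limits of $x^{-\ka}g_i(x)$ as $x\to0^+$, and these lie in the closed lower half-plane.

The function $E_j$ is continuous and piecewise affine, and it is concave on each of the intervals into which $T_j$ divides its domain. If $\la_j$ is a real branch of multiplicity $\mu$, then the slope of $E_j$ for large $\ka$ is
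\[
\beta_j=\begin{cases}3/2-\mu-2/s&\text{if $\la_j$ is curved,}\\ 1-\mu-1/s&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Substitute $\tau=tx^\ka$ in \eqref{E:R}. The terms of lowest order in $x$ carry different powers of $t$, so they do not cancel. By \eqref{E:Oij}, the factor $y-\la_i=tx^\ka-g_i$ has order $\min\{\ka,O_{ij}\}$, unless $t$ is the limit of $x^{-\ka}g_i$. Since $\Im g_i\le0$, this proves the assertions about \eqref{E:nudef}.

The minimum over $S$ is concave in $\ka$, and all other terms in $E_j$ are affine on the intervals in question. Finally, $Q$ does not vanish identically on a real branch, by \eqref{E:normal}. Hence $\partial_yf$ has a pole of order exactly $\mu+1$ along it, and the least $b$ occurring in $S$ is $\mu-1$. For large $\ka$ the slope of $\nu_j$ is then $1+(\mu-1)-2\mu=-\mu$.
\end{proof}

We have $\beta_j>0$ exactly when the branch is simple and curved and $s>4$. When $s=\infty$, we have $\beta_j\ge0$ exactly when the branch is simple. So the conditions in parts (1) and (2) of Theorem~\ref{T:main} say that
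\begin{equation}\label{E:strict}
E_j>0\text{ on $T_j$ for all branches},\qquad\beta_j>0\text{ for all real branches},
\end{equation}
and those in part (3) are the corresponding weak inequalities for $s=\infty$.

\begin{remark}\label{R:finite}
Suppose $s>4$ and all real branches are simple. In a punctured neighborhood of any zero on $\TT^2$, every zero on $\TT^2$ has $M=1$, $q\ne0$, and $m_1\in\{2,\infty\}$. At such a point $T_1\subset\{1,2\}$, and $E_1(\ka)=1-(\ka+1)/s>0$ on $T_1$. By compactness, \eqref{E:test} is automatic at all but finitely many zeros.
\end{remark}

\subsection{Functions on a curved box}
For a function $\Phi$ on $\TT^2$ and $D>0$, let $\|\Phi\|_{s,D}$ be the $\ell^s(\ZZ^2)$ norm of
\[
\min\{1,|l|D\}^{1/2}\,\widehat\Phi(k,l).
\]
The model functions in our argument are bumps that follow a curve. The estimate we need is of a kind familiar from the theory of Bochner--Riesz means (compare \cite{Fef}), and it is proved in Appendix B.

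\begin{lemma}[Curved box estimate]\label{L:box}
Fix $B>0$ and a real-valued analytic function $\ga$ near $0$ with $\ga(0)=0$, and let $m=\ord(\ga(x)-\ga'(0)x)$. Let $0<D\le\de$, with $\de$ sufficiently small. Suppose $\psi\in C^2(\RR^2)$ is supported in $\{|u|\le2,\ |t|\le B\}$, and also in $\{|u|\ge1/2\}$ if $D<\de$. Then
\[
\Phi(x,y)=\psi\Bigl(\frac x\de,\frac{y-\ga(x)}D\Bigr)
\]
satisfies, for $1\le s\le\infty$,
\[
\|\Phi\|_{s,D}\lesssim\|\psi\|_{C^2}\,(\de D)^{1-1/s}N^{2/s-1},\qquad N=\max\{1,(\de^m/D)^{1/2}\}.
\]
\end{lemma}

If $\ga=\ga_j$ and $D\asymp\de^\ka$ with $1\le\ka\le K_j$, then $N\asymp\de^{-(\ka-m_j)_+/2}$. Therefore
\begin{equation}\label{E:meaning}
\de^{\nu_j(\ka)}(\de D)^{1-1/s}N^{2/s-1}\asymp\de^{E_j(\ka)},
\end{equation}
which explains the definition of $E_j$.

\subsection{Denominators with a single branch}
To see what the theorems say, suppose that $p$ has just one zero on $\TT^2$, that $M=1$ there, and that $Q$ is $x^n$ times a unit. Dropping the index $j$, we have $\nu(\ka)=n-\ka$. For $1\le s<\infty$, Theorem~\ref{T:main} gives
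\begin{equation}\label{E:onebranch}
F\in\ell^s\iff s>\max\Bigl\{\frac{m+1}{n+1},\ \frac{4K+2-2m}{2n+2+K-m}\Bigr\}.
\end{equation}
In particular, $F\in\ell^1$ exactly when $n>(3K-m)/2$. This last threshold is what one expects from Hedstrom's estimates \cite{Hed} for powers of absolutely convergent Fourier series, in which the same two integers $K$ and $m$ appear.

For Goodman's denominator $2-z_1-z_2$ we have $K=m=2$. Hence $(1-z_1)^n/(2-z_1-z_2)$ is in $\ell^s$ exactly when $s>3/(n+1)$, and stability imposes three linear conditions on a general numerator. For $(2-z_1-z_2)^M$ it imposes $M(M+2)$ conditions.

\begin{example}\label{Ex:mobius}
Let $p=1-z_2h(z_1)$ and $q=(1-z_1)^n$, where
\[
h(z)=z^L-(-1/4)^L(1-z)^{2L},\qquad h(e^{ix})=e^{iLx}\bigl(1-\sin^{2L}(x/2)\bigr).
\]
The only zero of $p$ on $\TT^2$ is $(1,1)$, and there $\ga(x)=-Lx$ and $K=m=2L$. The function $F$ is bounded when $n\ge2L$, and it is in $\ell^1$ exactly when $n>2L$.

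Now let $\phi$ be an automorphism of $\DD$ that fixes $1$ and vanishes at a non-real point $a$. Then $\phi(e^{ix})=e^{i\vartheta(x)}$ with $\vartheta'(x)=(1-|a|^2)/|e^{ix}-a|^2$, so $\vartheta''(0)\ne0$. Thus $F(\phi(z_1),z_2)$ has $K=2L$ and $m=2$, and it is in $\ell^1$ exactly when $n\ge3L$. Taking $L=2$ and $n=5$, we see that an automorphism of the bidisk can destroy the stability of a rational filter.
\end{example}

\section{Necessity of the conditions}
We prove the ``only if'' statements in Theorem~\ref{T:main} by testing the dilations against curved boxes. Let $\varepsilon_d$ be the $\ell^s$ norm of
\[
\max\{ld,(ld)^{1/2}\}\,e^{-ld}a_{kl}.
\]
The factor multiplying $a_{kl}$ is uniformly bounded, and for each $l$ it tends to zero with $d$. So $\varepsilon_d\to0$ as $d\to0$ if $F\in\ell^s$ with $s<\infty$, or if $F\in c_0$ and $s=\infty$. If $F\in\ell^\infty$ and $s=\infty$, then $\varepsilon_d$ is bounded.

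Let $\Phi$ be as in Lemma~\ref{L:box}, with $\ga=\ga_j$ and a fixed $\psi$ supported in $V=[1/2,2]\times[-1,1]$. Let $s'$ be the exponent conjugate to $s$. By \eqref{E:Gd}, Parseval's formula, and H\"older's inequality,
\[
\Bigl|\iint G_D\Phi\,dx\,dy\Bigr|\lesssim\varepsilon_D\|\Phi\|_{s',D}\lesssim\varepsilon_D(\de D)^{1/s}N^{1-2/s}.
\]
Put $\widetilde G(u,t)=G_D(\de u,\ga_j(\de u)+Dt)$. A change of variables gives
\begin{equation}\label{E:lower}
(\de D)^{1-1/s}N^{2/s-1}\Bigl|\iint_V\widetilde G\psi\,du\,dt\Bigr|\lesssim\varepsilon_D.
\end{equation}

First fix $\ka\in T_j$, take $D=\de^\ka$, and let $\de\to0$. By Lemma~\ref{L:exponents},
\[
\de^{-\nu_j(\ka)}\widetilde G(u,t)\longrightarrow u^{\nu_j(\ka)-\ka}\,W\bigl((t+i)u^{-\ka}\bigr)
\]
uniformly on $V$. The limit is not identically zero, so we can choose $\psi$ having non-zero integral against it. Then \eqref{E:meaning} and \eqref{E:lower} yield $\de^{E_j(\ka)}\lesssim\varepsilon_D$.

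Next let $\la_j$ be a real branch of multiplicity $\mu$. Fix a small $\de$. Near the segment $\{\de/2\le x\le2\de,\ \tau=0\}$ we have
\[
(\partial_yf)(x,\ga_j(x)+\tau)=H(x,\tau)\,\tau^{-\mu-1},
\]
where $H$ is holomorphic and $H(\cdot,0)\not\equiv0$. As $D\to0$, the function $D^\mu\widetilde G$ tends to $H(\de u,0)(t+i)^{-\mu-1}$ uniformly on $V$. Moreover, $N\asymp D^{-1/2}$ if the branch is curved, and $N=1$ otherwise. With a suitable $\psi$, inequality \eqref{E:lower} becomes $D^{\beta_j}\lesssim\varepsilon_D$.

These two estimates imply \eqref{E:strict} when $\varepsilon_D\to0$, and they imply the weak inequalities when $\varepsilon_D$ is bounded. This proves necessity in all three parts of Theorem~\ref{T:main}.

\section{Sufficiency of the conditions}
We now show that the boxes used above account for all of $G_d$. Strict inequalities then give a gain of a power of $d$. The case of bounded coefficients requires an additional cancellation. In this section $d$, $\de$, and $D$ are negative powers of $2$.

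\subsection{Summability via radial dilations}
The main step is the following.

\begin{lemma}[Decomposition lemma]\label{L:decomp}
Let $\chi_0$ be a smooth function supported in a sufficiently small neighborhood of a zero of $p$ on $\TT^2$. For small $d$ we can write
\[
\chi_0G_d=\sum_{j=1}^M\sum_{\de,D}G_{j,\de,D},
\]
where the inner sum is restricted to $d\lesssim D\le\de\le1/2$ and $\de^{K_j}\lesssim D$, and
\begin{equation}\label{E:piece}
\|G_{j,\de,D}\|_{s,D}\lesssim\frac dD\,\de^{E_j(\ka)},\qquad\ka=\min\Bigl\{K_j,\frac{\log D}{\log\de}\Bigr\}.
\end{equation}
\end{lemma}

Note that the restrictions on the sum give $D\asymp\de^\ka$.

\begin{proof}[Proof of sufficiency in parts (1) and (2) of Theorem~\ref{T:main}]
Let $A_d$ be the $\ell^s$ norm of $(a_{kl})$ over the band $1\le ld<2$. On this band $|a_{kl}|\asymp|\widehat G_d(k,l)|$, and $\min\{1,lD\}\asymp1$ whenever $D\gtrsim d$.

Take a finite smooth partition of unity on $\TT^2$, each member of which is either as in Lemma~\ref{L:decomp} or supported away from the zeros of $p$. For a member $\chi_0$ of the second kind, $\chi_0G_d$ has $C^2$ norm $O(d)$, so its Fourier coefficients have $\ell^1$ norm $O(d)$. It follows that
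\begin{equation}\label{E:Ad}
A_d\lesssim d+\sum_{\chi_0,\,j}\ \sum_{D\gtrsim d}\Bigl\|\sum_\de G_{j,\de,D}\Bigr\|_{s,D}.
\end{equation}

By \eqref{E:strict} and the concavity in Lemma~\ref{L:exponents}, there is $\epsilon\in(0,1)$ such that $E_j(\ka)\ge\epsilon\ka$ on the whole domain of $E_j$, for each of the finitely many branches involved. The right side of \eqref{E:piece} is then $O(dD^{\epsilon-1})$. For each $D$ there are $O(\log(1/D))$ values of $\de$, so
\[
A_d\lesssim d^\epsilon\log(1/d).
\]
This is summable over $d$. Each row of $(a_{kl})$ decays exponentially, so $F\in\ell^s$ when $s<\infty$, and $F\in c_0$ when $s=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:decomp}]
Write $w=y+id$, so that $|w-\la_i(x)|\ge d+|\Im\la_i(x)|$. We measure the distance from $w$ to the branches by
\[
\rho=\Bigl(\sum_{i=1}^M|w-\la_i|^{-2}\Bigr)^{-1/2},
\]
and put $\omega_i=\rho^2/|w-\la_i|^2$. The $\omega_i$ add up to $1$. Choose a smooth $\eta\ge0$ equal to $0$ on $[0,1/(2M)]$ and to $1$ on $[1/M,1]$, and set
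\[
\theta_j=\frac{\eta(\omega_j)}{\sum_i\eta(\omega_i)}.
\]
The denominator here is at least $1$.

Choose also an even smooth $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and put $\varphi(u)=\chi(u)-\chi(2u)$. For $\de>D$ we define
\[
G_{j,\de,D}=\chi_0\,\theta_j\,\varphi(\rho/D)\,\varphi(x/\de)\,G_d.
\]
For $\de=D$ we use the same formula with $\chi(x/\de)$ in place of $\varphi(x/\de)$. These functions add up to $\chi_0G_d$. If $d$ and the support of $\chi_0$ are small, only small $\de$ and $D$ contribute.

On the support of $G_{j,\de,D}$ we have
\[
|w-\la_j|\lesssim D\qquad\text{and}\qquad|w-\la_i|\ge D/2\quad\text{for all }i.
\]
Taking imaginary parts in the first inequality gives $d\lesssim D$ and $|x|^{K_j}\lesssim D$. Since $|x|\asymp\de$ or $\de=D$, we get $\de^{K_j}\lesssim D$. Consequently $\tau=w-\ga_j(x)$ satisfies $|\tau|\lesssim D$.

Put $\Delta_i=\max\{D,\de^{O_{ij}}\}$. Since $w-\la_i=\tau-g_i$, on the support we have
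\begin{equation}\label{E:distance}
|w-\la_i|\asymp D+|g_i|\asymp\Delta_i.
\end{equation}
For the last comparison, observe that both sides are comparable to $D$ if $\de=D$ or $O_{ij}=K_j$, while otherwise $|g_i|\asymp\de^{O_{ij}}$ by \eqref{E:Oij}. Differentiating the Puiseux series, we also find
\begin{equation}\label{E:deriv}
\de|g_i'(x)|+\de^2|g_i''(x)|\lesssim\de^{O_{ij}}\le\Delta_i,\qquad|x|\le2\de.
\end{equation}

Now use the coordinates $(u,t)$ given by $x=\de u$ and $y=\ga_j(x)+Dt$, in which $\tau=Dt+id$. Call a function \emph{tame} if it and its derivatives of order at most two in $(u,t)$ are $O(1)$ on the support of $G_{j,\de,D}$. By \eqref{E:distance} and \eqref{E:deriv}, each $(w-\la_i)/\Delta_i$ is tame and has a tame reciprocal. Since $D\le\Delta_i$, the function $D^2/\rho^2$ is tame, and it is comparable to $1$. Hence $\rho/D$, the $\omega_i$, and all the cutoff factors in $G_{j,\de,D}$ are tame. By \eqref{E:R}, so is $R(x,w)/\max_S\de^aD^b$. Finally, \eqref{E:nu} gives
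\[
d\,\frac{\max_S\de^aD^b}{\prod_i\Delta_i^2}\asymp\frac dD\,\de^{\nu_j(\ka)}.
\]
We conclude that
\begin{equation}\label{E:shape}
G_{j,\de,D}=\frac dD\,\de^{\nu_j(\ka)}\,\psi(u,t),
\end{equation}
where $\psi$ is supported as in Lemma~\ref{L:box} and $\|\psi\|_{C^2}\lesssim1$. That lemma and \eqref{E:meaning} now yield \eqref{E:piece}.
\end{proof}

\subsection{Bounded coefficients}
It remains to prove sufficiency in part (3) of Theorem~\ref{T:main}. Here $s=\infty$, and concavity gives $E_j\ge0$ on the whole domain of $E_j$. In view of \eqref{E:Ad}, it is enough to show that, for each $j$ and $D$,
\begin{equation}\label{E:goal}
\Bigl\|\sum_\de G_{j,\de,D}\Bigr\|_{\infty,D}\lesssim\frac dD.
\end{equation}
Each single term satisfies this bound by \eqref{E:piece}. We may thus discard the term $\de=D$, as well as the boundedly many terms with $D<\de^{K_j}\lesssim D$. In those that remain, $D=\de^\ka$.

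Divide the domain of $E_j$ into finitely many intervals by means of the points of $T_j$ and the corners of $\min_S(a+b\ka)$. Fix one such interval $I$, with endpoints $\ka_1<\ka_2\le\infty$, and consider the terms with $\ka\in I$.

Call a monomial $\de^\alpha D^\beta$ \emph{negligible} if $(\alpha,\beta)\ne(0,0)$ and $\alpha+\beta\ka\ge0$ on $I$. The sum of a negligible monomial over our values of $\de$ is bounded independently of $D$. Indeed, if $\alpha\ne0$ it is a geometric sum with terms at most $1$. If $\alpha=0$, then $\beta>0$ and the sum is $O(D^\beta\log(1/D))$.

Since $E_j$ is affine on $I$, the monomial $\de^{E_j(\ka)}$ is negligible unless $E_j\equiv0$ on $I$. We need only treat this last case. We have
\[
E_j(\ka)=\nu_j(\ka)+\ka+1+\tfrac12(\ka-m_j)_+,
\]
and $\nu_j$ has integer slope. Therefore
\begin{equation}\label{E:critical}
\ka_2\le m_j\qquad\text{and}\qquad\nu_j(\ka)=-\ka-1\quad\text{on }I.
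\end{equation}

Below, $\cE$ stands for a fixed finite sum of negligible monomials, large enough to absorb all the errors. Put $\tau_0=y-\ga_j'(0)x+id$, and consider the region where $|x|\asymp\de$ and $|\tau_0|\lesssim D$. By \eqref{E:critical} we have $\tau=\tau_0+O(\cE D)$, so this region contains the support of $G_{j,\de,D}$. Each index $i$ is of one of two kinds:
\begin{itemize}
\item[(i)] $O_{ij}\ge\ka_2$, and then $w-\la_i=\tau_0+O(\cE D)$;
\item[(ii)] $O_{ij}\le\ka_1$, and then $D/\de^{O_{ij}}=O(\cE)$ and $w-\la_i=c_{ij}x^{O_{ij}}(1+O(\cE))$ for a constant $c_{ij}\ne0$.
\end{itemize}
In (ii) the exponent $O_{ij}=\ord g_i$ is an integer, so the same constant serves for both signs of $x$. Let $n$ be the number of indices of the first kind; $j$ is one of them.

One pair $(a,b)\in S$ realizes the minimum in \eqref{E:nu} throughout $I$, and \eqref{E:R} gives
\[
R(x,w)=r_{ab}(0,0)\,x^a\tau_0^b+O(\cE\de^aD^b).
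\]
If $\cE$ is small and $|\tau_0|\asymp D$, these expansions imply
\[
\frac\rho D=\frac{|\tau_0|}{\sqrt n\,D}+O(\cE),\qquad\theta_j=\frac1n+O(\cE),\qquad(\partial_yf)(x,w)=\frac{c+O(\cE)}{x\tau_0^2}
\]
for a constant $c$. The powers of $x$ and $\tau_0$ in the last formula are forced by \eqref{E:nu} and \eqref{E:critical}. We are led to compare $G_{j,\de,D}$ with
\[
H_\de=\frac{c\,\chi_0(0,0)}n\cdot\frac{\varphi(x/\de)}x\cdot\frac d{\tau_0^2}\,\varphi\Bigl(\frac{|\tau_0|}{\sqrt n\,D}\Bigr).
\]
When $\cE$ is small, we have $|\tau_0|\asymp D$ on the supports of both functions, and hence
\[
|G_{j,\de,D}-H_\de|\lesssim\cE\,\frac d{\de D^2}.
\]
When $\cE$ is not small, the same bound follows directly from \eqref{E:shape}. Both supports have area $O(\de D)$, so
\[
\sum_\de\|G_{j,\de,D}-H_\de\|_{L^1}\lesssim\frac dD.
\]

We are left with $\sum_\de H_\de$. In the variables $x$ and $y-\ga_j'(0)x$, this is the product of a function of the second variable with $L^1$ norm $O(d/D)$ and a function of the form
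\[
\frac{\chi(x/\de'')-\chi(x/\de')}x.
\]
The latter has a Fourier transform bounded independently of $\de'$ and $\de''$. Indeed, the transform of $\mathrm{p.v.}\,1/x$ is bounded, and the transforms of the dilates of $\chi$ all have the same $L^1$ norm. This proves \eqref{E:goal}, and completes the proof of Theorem~\ref{T:main}.

\section{The ideal of stable numerators}
We now specialize to $s=1$, where $E_j(\ka)=\nu_j(\ka)-\frac12(\ka-m_j)_+$.

\begin{proof}[Proof of Theorem~\ref{T:bibo}]
Since $K_j=O_{jj}\in T_j$ and $\nu_j(K_j)$ is an integer or $\infty$, Theorem~\ref{T:main} shows that (1) implies (2). The next two arguments are local and apply to any $Q\in\CC\{x,y\}$.

Assume (2). Weierstrass division and partial fractions give
\begin{equation}\label{E:partial}
f=A+{\sum_j}'\,\frac{Q_j}{P_j},\qquad Q_j=\sum_{k=0}^{M_j-1}q_{jk}(x)\,(y-\ga_j(x))^k.
\end{equation}
Here the primed sum has one term for each class, $A\in\CC\{x,y\}$, and the $q_{jk}$ are uniquely determined meromorphic germs. We claim that
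\begin{equation}\label{E:orders}
\ord q_{jk}\ge b_j+K_j(M_j-k),
\end{equation}
which gives $Q\in J$.

Substitute $y=\ga_j(x)+tx^{K_j}$, and denote by $f_x(t)$ and $r_x(t)$ the functions obtained from $f$ and $Q_j/P_j$. As $x\to0^+$, the root $t=x^{-K_j}g_i(x)$ of the denominator tends to $c_i$ if $i\sim j$. If $i\not\sim j$, it tends to a real number or to infinity. Let $\Gamma$ be a circle in the open lower half-plane surrounding all the $c_i$ with $i\sim j$. By Lemma~\ref{L:exponents} and (2), we have $f_x'=O(x^{b_j})$ on $\Gamma$. For fixed $\xi_0\in\Gamma$ and real $t$, Cauchy's formula gives
\[
r_x(t)=\frac1{2\pi i}\int_\Gamma\frac{f_x(\xi)-f_x(\xi_0)}{t-\xi}\,d\xi=O(x^{b_j}),
\]
since the other terms of \eqref{E:partial} are holomorphic inside $\Gamma$. Multiplying by $P_j$, we find that $\sum_kq_{jk}(x)x^{kK_j}t^k=O(x^{b_j+K_jM_j})$ for each real $t$. Using $M_j$ different values of $t$, we obtain \eqref{E:orders}. So (2) implies (3).

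Assume (3). Then $f$ is a sum of a holomorphic germ and terms $x^{b_i}H/P_i$ with $H\in(y-\ga_i,x^{K_i})^{M_i}$. Fix $j$ and $\ka\in[1,K_j]$, and substitute $y=\ga_j+tx^\ka$ with $\Im t>0$. The holomorphic germ contributes $O(x^\ka)$ to $x^\ka\partial_yf$. For the other terms, put $\sigma=\min\{\ka,O_{ij}\}$. Each factor of $P_i$ has modulus comparable to $x^\sigma$, while $y-\ga_i$ and $x^{K_i}$ are $O(x^\sigma)$. Hence
\[
x^\ka\,\partial_y\bigl(x^{b_i}H/P_i\bigr)=O(x^{b_i+\ka-\sigma}).
\]
The definitions give $m_j\ge\min\{m_i,\sigma\}$ and $\sigma\le K_i$. Therefore
\[
\tfrac12(\ka-m_j)_+\le\tfrac12(\ka-\sigma)+\tfrac12(K_i-m_i)<\ka-\sigma+b_i.
\]
Thus $E_j(\ka)>0$. This gives (2) for the germ $Q$, and by Theorem~\ref{T:main} it also shows that (3) implies (1).

It remains to count conditions. The quotient $\CC\{x,y\}/(P)$ is a free $\CC\{x\}$-module with basis $1,y,\dots,y^{M-1}$. We have shown that $J/(P)$ is its submodule with basis
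\[
x^{b_j+K_j(M_j-k)}\,(y-\ga_j)^k\,P/P_j,\qquad0\le k<M_j,
\]
where $j$ runs over representatives of the classes. The codimension of $J$ is the order of the determinant of this family. Without the powers of $x$, Sylvester's formula and induction show that the determinant is, up to sign, the product of the resultants of all pairs of distinct $P_j$. For $i\not\sim j$ we have $\ord(\la_i-\la_j)=O_{ij}$, and for $i\sim j$ we have $O_{ij}=K_j$. So the codimension is
\[
\sum_{i<j,\ i\not\sim j}O_{ij}+{\sum_j}'\Bigl(M_jb_j+K_j\frac{M_j(M_j+1)}2\Bigr)=\sum_{i\le j}O_{ij}+\sum_jb_j.
\]
In particular, $J$ contains a power of the maximal ideal. Polynomials have arbitrary finite jets at finitely many points, so the codimensions at the different zeros add up.
\end{proof}

For the corollaries we use Cauchy's estimate in the variable $y$. For $\Im t>0$, it bounds the left side of \eqref{E:nudef} by a constant times the oscillation of $f(x,\cdot)$ on a disk of radius comparable to $x^\ka$ in the upper half-plane. Thus $\nu_j\ge0$ if $F$ is bounded, and $\nu_j>0$ if $F$ is continuous on $\overline{\DD^2}$.

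\begin{proof}[Proof of Corollary~\ref{C:cont}]
The condition says that every $b_j$ equals $1$. If it holds and $F$ is continuous, then the integer $\nu_j(K_j)$ is at least $b_j$, and Theorem~\ref{T:bibo} applies.

Suppose instead that $b_j\ge2$ for some branch at a zero $\zeta$. Choose $q$ so that $Q\equiv x^{1+K_jM_j}P/P_j$ modulo $J$ at $\zeta$, and $Q\in J$ at the other zeros. Then \eqref{E:orders} fails, so $F\notin\ell^1$. For small real $x$ and $y$ we have $|y-\la_i|\asymp|y-\ga_i|+|x|^{K_i}$. Near each zero, $f$ is therefore the sum of a holomorphic germ and a term that is $O(|x|)$ on $\RR^2$. So $F$ extends continuously to $\TT^2$. Applying the Poisson formula in one variable at a time shows that $F$ is the Poisson integral of these boundary values, and hence that it is continuous on $\overline{\DD^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:bounded}]
Write $F$ in lowest terms. Boundedness implies that $p$ has no zeros in $\DD^2$ and finitely many on $\TT^2$. For $s=4/3$ we have
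\[
E_j(\ka)\ge\tfrac14(\ka+1)-\tfrac14(\ka-m_j)_+>0,
\]
so $F\in\ell^{4/3}$. For sharpness, take $n=2L$ in Example~\ref{Ex:mobius}. The function $F(\phi(z_1),z_2)$ is bounded, and by \eqref{E:onebranch} it lies in $\ell^s$ only if $s>(4L-1)/(3L)$. Now let $L\to\infty$.
\end{proof}

\begin{remark}
If $F$ satisfies a H\"older condition of order $\alpha$ on $\overline{\DD^2}$, then Cauchy's estimate gives $\nu_j(K_j)\ge\alpha K_j$. Hence $F\in\ell^1$ as soon as $\alpha>\frac12-\frac{m_j}{2K_j}$ for all branches. This recovers Tsikh's sufficient condition for rational functions.
\end{remark}

\section*{Appendix A}

\begin{proof}[Proof of Lemma~\ref{L:branch}]
Suppose $\la_j$ is not a real power series. Let $cx^r$ be its first non-zero term for which $c\notin\RR$ or $r\notin\ZZ$. Evaluating $\la_j$ at $x=\xi e^{i\pi l}$, with small $\xi>0$ and any $l\in\ZZ$, gives a root of $P(\pm\xi,\cdot)$. Such a root lies in the closed lower half-plane, because $p$ has no zeros on $\TT\times\DD$. The terms preceding $cx^r$ are real at these points, so
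\[
\Im(ce^{i\pi rl})\le0\qquad(l\in\ZZ).
\]
If $r$ is not an even integer, then $e^{i\pi r}$ is a root of unity other than $1$. The numbers $\Im(ce^{i\pi rl})$ then add up to zero over a period, and so they all vanish. Taking $l=0$ and $l=1$ gives $c\in\RR$ and $r\in\ZZ$, a contradiction. Thus $r$ is an even integer, $c\notin\RR$, and $\Im c<0$.
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma~\ref{L:box}]
Assume $\|\psi\|_{C^2}\le1$. By H\"older's inequality, it suffices to treat $s=1$ and $s=\infty$.

For $s=1$, use a smooth partition of unity in $x$ to split $\Phi$ into $O(N)$ pieces of width comparable to $\de/N$. On the piece centered at $x_0$, introduce the affine coordinates
\[
u'=\frac{N(x-x_0)}\de,\qquad t'=\frac{y-\ga(x_0)-\ga'(x_0)(x-x_0)}D.
\]
Then $(y-\ga(x))/D=t'-g(u')$, where $g(0)=g'(0)=0$ and $|g''|\lesssim\de^m/(N^2D)\le1$. As a function of $(u',t')$, the piece therefore has bounded support and bounded $C^2$ norm. By the Cauchy--Schwarz inequality and Plancherel's theorem, its Fourier transform has $L^1(\RR^2)$ norm $O(1)$. This norm is invariant under affine changes of variables, so the Fourier transform of $\Phi$ has $L^1(\RR^2)$ norm $O(N)$.

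Now $\Phi=\chi_1\Phi$ for a fixed smooth cutoff $\chi_1$, and $\sum_{n\in\ZZ^2}|\widehat\chi_1(n-\xi)|$ is bounded for $\xi\in\RR^2$. Writing the transform of $\chi_1\Phi$ as a convolution, we obtain $\sum_{k,l}|\widehat\Phi(k,l)|\lesssim N$.

For $s=\infty$, we start from
\[
\widehat\Phi(k,l)=\frac{\de D}{4\pi^2}\iint\psi(u,t)\,e^{-i(k\de u+l\ga(\de u)+lDt)}\,du\,dt.
\]
If $N=1$, the trivial bound $O(\de D)$ is enough. If $N>1$, then $m<\infty$ and $D<\de$, so $1/2\le|u|\le2$ on the support of $\psi$. There the second derivative of the phase in $u$ has modulus comparable to $|l|\de^m=|l|DN^2$.

Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste} states that if a real phase $\vartheta$ satisfies $|\vartheta''|\ge\Lambda$ on an interval, then the integral of $e^{i\vartheta}v$ over that interval is $O(\Lambda^{-1/2}(\|v\|_\infty+\|v'\|_1))$. For $l\ne0$ it gives
\[
|\widehat\Phi(k,l)|\lesssim\frac{\de D}{N\,(|l|D)^{1/2}}.
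\]
The weight in $\|\cdot\|_{\infty,D}$ vanishes at $l=0$, and we conclude that $\|\Phi\|_{\infty,D}\lesssim\de D/N$.
\end{proof}

\end{document}
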